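\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ue}{\mathrm{ue}}

\begin{document}

\title{On the limit points of the Heinis spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(n)$ be the number of factors of length $n$ of an infinite word,
and let $\alpha$ and $\beta$ be the lower and upper limits of $p(n)/n$.
The pairs $(\alpha,\beta)$ given by the words of linear complexity form
the \emph{Heinis spectrum}. We prove that this set contains all its
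limit points with $\alpha<4$. We also prove, with no restriction on
$\alpha$, that the pairs given by uniquely ergodic words form a closed
subset of the plane. Both results hold as well for recurrent words and
for uniformly recurrent words. We do not decide whether the whole
spectrum is closed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Words of linear complexity have been studied since the work of Morse and
Hedlund, yet we have only a partial idea of which linear rates of growth
occur. We begin by recalling the set that records these rates and the
main facts about it. We then state two results on its limit points.

Let $u=u_0u_1u_2\cdots$ be an infinite word over a finite alphabet.
Its \emph{factors} are the finite words $u[i,j)=u_i\cdots u_{j-1}$.
Let $p_u(n)$ be the number of distinct factors of length $n$, and put
\[
 \alpha(u)=\liminf_{n\to\infty}\frac{p_u(n)}{n},\qquad
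 \beta(u)=\limsup_{n\to\infty}\frac{p_u(n)}{n},\qquad
 \sigma(u)=(\alpha(u),\beta(u)).
\]

\begin{definition}
For a class $\cW$ of infinite words, let
\[
 H(\cW)=\{\sigma(u)\,;\ u\in\cW,\ \beta(u)<\infty\}\subseteq\bR^2 .
\]
The \emph{Heinis spectrum} $H$ is this set for the class of all words.
\end{definition}

We refer to \cite{CN} and to Cassaigne's lecture \cite{Ca2024} for the
problem of describing $H$. Recall that $u$ is \emph{recurrent} if each
factor occurs infinitely often, and \emph{uniformly recurrent} if each
factor occurs with bounded gaps. The following is known.
\begin{itemize}
\item Ultimately periodic words give the point $(0,0)$, and all other
 words have $\alpha\ge1$ \cite{MH}. Sturmian and Arnoux--Rauzy words
 give $(k,k)$ for each integer $k\ge1$ \cite{AR}.
\smallskip
\item Heinis \cite{He} showed that a recurrent word with
 $1\le\alpha\le2$ satisfies $\beta\ge 3-2/\alpha$.
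\smallskip
\item Turki \cite{Tu} showed that equality occurs only at $(1,1)$,
 $(3/2,5/3)$ and $(2,2)$, and that $(3/2,5/3)$ is an isolated point.
\smallskip
\item The point $(1,1)$ is not isolated, by examples of Aberkane
 \cite{Ab}, and $H$ has non-empty interior, by a theorem of Erazo and
 Moreira \cite{EM}.
\end{itemize}
Thus $H$ has gaps, isolated points and interior points, like the
Lagrange spectrum. The latter is closed (see \cite{CF}). To our
knowledge, the corresponding question for $H$ was open, even near
$(1,1)$. We answer it in the half-plane $\alpha<4$.

\begin{theorem}
\label{thm:four}
Let $\cW$ be the class of all words, of recurrent words, or of uniformly
recurrent words. Every point $(a,b)$ of the closure of $H(\cW)$ with
$a<4$ belongs to $H(\cW)$.
\end{theorem}

Let $S$ denote the shift and $X(u)$ the closure of
$\{S^iu\,;\,i\ge0\}$. The word $u$ is \emph{uniquely ergodic} if $X(u)$
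carries a single $S$-invariant probability measure or, equivalently, if
each factor has a uniform frequency in $u$. For such words no bound on
$\alpha$ is needed.

\begin{theorem}
\label{thm:ue}
Let $\cW$ be one of the three classes above, and let $\cW^\ue$ consist
of its uniquely ergodic members. Then $H(\cW^\ue)$ is closed in $\bR^2$.
\end{theorem}

In particular, the pairs $(\alpha,\beta)$ of strictly ergodic subshifts
of linear complexity form a closed set. The hypothesis $\alpha<4$ does
not imply unique ergodicity: Cyr and Kra \cite{CK} construct, for each
$d\ge2$, a minimal subshift with $d$ ergodic measures and
$(\alpha,\beta)=(d,d+1)$. The two theorems leave open whether $H$
contains all its limit points with $\alpha\ge4$.

The first theorem shows that the optimal form of Heinis's inequality
has extremal words, and that the inequality itself can be improved away
from three points.

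\begin{corollary}
\textup{(i)} For $1\le a\le4$, the infimum of $\beta(u)$ over the words
with $\alpha(u)\ge a$ is attained.

\textup{(ii)} For each $\delta>0$, there exists $c>0$ such that every
recurrent word with $1+\delta\le\alpha\le2-\delta$ and
$(\alpha,\beta)\ne(3/2,5/3)$ satisfies $\beta\ge3-2/\alpha+c$.
\end{corollary}

Indeed, the infimum in (i) is either attained at $(4,4)$ or less than
$4$, and in the second case Theorem~\ref{thm:four} applies. In (ii), the
pairs in question with $\beta\le3$ form a compact set, by
Theorem~\ref{thm:four} and the isolation of $(3/2,5/3)$. The function
$\beta-3+2/\alpha$ is positive on that set by the results of Heinis and
Turki.

To realize a limit point, we build a word which imitates better and
better approximants over successive ranges of scales. The technique of
pasting rescaled pieces where their normalized data almost agree is the
one used by Roy \cite[\S8]{Ro} to prove that spectra of Diophantine
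exponents are compact. For words, the data are Rauzy graphs with lengths
on their edges, and a difficulty appears: a small mismatch of lengths
at one scale is inherited by all larger scales. We remove it by changing
the exponents of long powers in the word. This works when all ergodic
measures but one are concentrated on such powers, a property that we
call tameness.

In Section~\ref{sec:graphs}, we express the complexity of a word by a
piecewise linear function with few break points. Section~\ref{sec:transfer}
follows these break points when a word is transferred to the Rauzy graph
of another one. Section~\ref{sec:tame} shows that words with $\alpha<4$
are tame, and Section~\ref{sec:gluing} uses tameness to correct the
mismatch. The two theorems are proved together in
Section~\ref{sec:closed}.

\section{Rauzy graphs, short cycles and runs}
\label{sec:graphs}

We call an infinite word \emph{marked} if its first letter occurs nowhere
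else in it. Putting a new letter in front of $u$ adds $1$ to $p_u(n)$
for each $n\ge1$, and changes neither $\sigma(u)$ nor the invariant
measures. By abuse of language, we call a marked word recurrent or
uniformly recurrent if it becomes so when its first letter is deleted.

Fix $K\ge1$. Let $\cM$ be the class of marked words which are not
ultimately periodic and have $\beta<K$. Throughout the paper,
\emph{the constants implied by $\ll$ and $O$ depend only on $K$}.
We write $\|\ \|$ for the maximum norm and $x^+$ for $\max\{x,0\}$.

For $u\in\cM$, fix an integer $n_0(u)\ge4$ such that $p_u(n)\le Kn$ for
all $n\ge n_0(u)$, and put $s_u(n)=p_u(n+1)-p_u(n)$. We say that $n$ is
\emph{admissible} for $u$ if $n\ge n_0(u)$ and $s_u(n)\le2K$.
For each integer $N\ge n_0(u)$, there is an admissible integer in
$[N,2N)$, because the sum of $s_u$ over that interval is at most $2KN$.
In the rest of this section, $u\in\cM$ and $n$ is admissible for $u$.

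\smallskip
\noindent
\textbf{The reduced graph.}
The Rauzy graph $G_n(u)$ has the factors of length $n$ as vertices.
Its edges are the factors of length $n+1$, each going from its prefix to
its suffix. A path with $k$ edges spells a word of length $n+k$; paths
may repeat vertices and edges. The word $u$ is spelled by an infinite
path which uses every edge. It starts at the only vertex of in-degree
$0$, the \emph{root}.

A \emph{node} is a vertex whose in-degree or out-degree is not $1$.
Every cycle contains a node, since it can be reached from the root.
The \emph{reduced graph} $\Gamma=\Gamma_n(u)$ has the nodes as vertices.
It has one edge $e$ for each non-trivial path of $G_n(u)$ from a node to
a node with no node in between, and the \emph{length} $\ell(e)$ is the
number of edges of that path. We extend $\ell$ additively to paths, and
write $\gamma$ for the infinite path of $\Gamma$ which spells $u$.

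The total length of the edges is $\ell(\Gamma)=p_u(n+1)\le2Kn$.
The number of edges minus the number of nodes is $s=s_u(n)$.
Counting degrees shows that at most $s$ vertices have out-degree $>1$
and at most $s+1$ have in-degree $>1$. So $\Gamma$ has at most $4K+2$
nodes and $6K+2$ edges.

\smallskip
\noindent
\textbf{Short cycles.}
By a cycle we mean a simple directed cycle. A cycle $c$ is
\emph{short} if $\ell(c)\le n/4$. The vertices of $G_n(u)$ on such a
cycle are words with period $\ell(c)$, and moving along $c$ extends them
periodically.

\begin{lemma}
\label{lem:short}
Suppose that a path of $G_n(u)$ with at most $n/2$ edges starts on a
short cycle $c$ and ends on a short cycle $c'$. Then it follows $c$,
and $c'=c$. In particular, distinct short cycles are disjoint.
\end{lemma}

\begin{proof}
Let $z$ be the word spelled by the path. Its prefix and suffix of length
$n$ have periods $q=\ell(c)$ and $q'=\ell(c')$, and overlap in at least
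$n/2\ge q+q'$ letters. By the theorem of Fine and Wilf \cite{FW}, the
overlap has period $g=\gcd(q,q')$. Hence the prefix, the suffix and $z$
itself have period $g$. So the given path, and its continuation along
$c'$, spell the same periodic word as the walk along $c$.
\end{proof}

\noindent
\textbf{Runs and links.}
Let $\cC$ be a set of short cycles. A \emph{link} is an edge of $\Gamma$
which lies on no cycle of $\cC$. A \emph{run} of a path $\pi$ of
$\Gamma$ is a maximal subpath of $\pi$ contained in a cycle of $\cC$;
it may be a single node. Thus $\pi$ is a succession of runs and links,
which we call its \emph{pieces}. The runs of $\gamma$ are finite, since
$u$ is not ultimately periodic.

A run consists of $j\ge0$ full turns around its cycle followed by an
arc shorter than a turn. We call $j$ its \emph{exponent}. The
\emph{skeleton} $\pi^\circ$ of a finite path $\pi$ is obtained by
replacing every exponent by $0$. We shall use two bounds.
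\begin{itemize}
\item[(R1)] If the links of $\pi$ have total length $\Lambda$, then
 $\pi$ has at most $1+2\Lambda/n$ runs.
\smallskip
\item[(R2)] If all cycles outside $\cC$ have length $>\delta n$, then
 $\pi^\circ$ has $O(1+\ell(\pi^\circ)/(\delta n))$ edges.
\end{itemize}
The first follows from Lemma~\ref{lem:short}. For the second, a subpath
of $\pi^\circ$ with as many edges as $\Gamma$ has nodes makes a full
turn around some cycle, and that cycle cannot belong to $\cC$.

For $c\in\cC$, let $J_c$ be the set of positive exponents of the runs of
$\gamma$ in $c$, and let $r_c(j)$ be the cardinality of $J_c\cap[1,j]$.

\begin{lemma}
\label{lem:runs}
For each integer $R\ge n$, there are $O(1)$ distinct runs $\rho$ of
$\gamma$ with $R\le n+\ell(\rho)<2R$. Consequently
$r_c(j)\ll\log(2+j\ell(c)/n)$.
\end{lemma}

\begin{proof}
Fix $c\in\cC$ and put $q=\ell(c)$ and $k=\lfloor R/2\rfloor$. A run in
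$c$ is determined by its first node and its length, so it suffices to
count the values $t\in[R,2R)$ taken by $n+\ell(\rho)$. For each such
$t$, choose an interval $[i,i+t)$ of positions where a corresponding run
is spelled in $u$. It is a maximal interval on which $u$ has period $q$.
Two maximal intervals with $q$ common positions coincide, so at most one
of the chosen intervals has $i<k$.

For each of the others, consider the factors $u[i-d,i-d+3R)$ with
$1\le d\le k$. In such a factor, the maximal interval of period $q$
containing $[k,k+q)$ is $[d,d+t)$. So the factor determines $d$ and $t$,
and there are at most $1+p_u(3R)/k\le1+9K$ values of $t$. The last
assertion follows by summing over $R=n,2n,4n,\dots$
\end{proof}

\noindent
\textbf{A formula for the complexity.}
We use Cassaigne's formula for the second difference of a complexity
function \cite{Ca1997}, applied to a slightly enlarged language. Let
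$L^\cC$ consist of the words of length $\ge n$ which are factors of $u$
or are spelled by a path of $G_n(u)$ inside a cycle of $\cC$. Let
$p^\cC(N)$ count those of length $N$. Then $p^\cC$ and $p_u$ agree at
$n$ and $n+1$, and
\begin{equation}
\label{eq:pC}
 0\le p^\cC(N)-p_u(N)\le\sum_{c\in\cC}\ell(c)\qquad(N\ge n).
\end{equation}
For a word $z$ of length $\ge n$, let $E(z)$ be the set of pairs of
letters $(x,y)$ with $xzy\in L^\cC$, and let $E_1(z)$ and $E_2(z)$ be its
two projections. Put
\[
 \chi^\cC(z)=\#E(z)-\#E_1(z)-\#E_2(z)+1
\]
if $E(z)\ne\emptyset$, and $\chi^\cC(z)=0$ otherwise.

If $\chi^\cC(z)\neq0$, then both projections have at least two elements.
So $z$ begins and ends with a node, and is spelled by a path $\pi$ of
$\Gamma$. We call such a path \emph{essential}. For any path $\pi$ of
$\Gamma$ spelling a word $z$, we write $\chi^\cC(\pi)=\chi^\cC(z)$ and
view $E(z)$ as a set $E(\pi)$ of pairs of edges of $\Gamma$. For real
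$t\ge0$, define
\begin{equation}
\label{eq:F}
 F(t)=\ell(\Gamma)+st+\sum_\pi\chi^\cC(\pi)\,(t-\ell(\pi))^+ .
\end{equation}
This function is affine between consecutive integers.

\begin{lemma}
\label{lem:formula}
We have $p^\cC(n+1+t)=F(t)$ for each integer $t\ge0$. Moreover, each run
of an essential path occurs as a run of $\gamma$.
\end{lemma}

\begin{proof}
Every word of $L^\cC$ extends to the right in $L^\cC$. It also extends
to the left, unless it is a prefix of $u$, in which case it has a single
right extension. Hence, for every $z\in L^\cC$, the number $\chi^\cC(z)$
is the number of two-sided extensions, minus the numbers of left and of
right extensions, plus one. Its sum over the words of length $N$ is
therefore $p^\cC(N+2)-2p^\cC(N+1)+p^\cC(N)$. Summing twice gives the
formula.

Let $\pi$ be essential. Suppose first that it is not contained in a
cycle of $\cC$. Then its extensions in $L^\cC$ are factors of $u$, and
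the runs of $\pi$ lying between two links are runs of $\gamma$. If $\pi$
begins with a run, then one of its two or more left extensions is by a
link, so this run is also a run of $\gamma$. The same holds for a final
run.

Suppose now that $\pi$ lies in $c\in\cC$, and let $e$ and $f$ be the
edges of $c$ which precede and follow it. Then $(e,f)\in E(\pi)$.
If $\pi$ were not a run of $\gamma$, every pair of $E(\pi)$ would have
first entry $e$ or second entry $f$. This would give
$\chi^\cC(\pi)=0$.
\end{proof}

The next estimate says that $F$ has few break points.

\begin{proposition}
\label{prop:sparse}
Suppose that $n\ge2n_0(u)$. Then, for each $t\ge0$,
\[
 \sum_{\ell(\pi)\le t}|\chi^\cC(\pi)|\,(n+\ell(\pi))\ll n+t .
\]
\end{proposition}

\begin{proof}
Since $\Gamma$ has $O(1)$ edges, we have $\chi^\cC(\pi)=O(1)$. So it
suffices to show that, for each integer $R\ge n$, there are $O(1)$
essential paths with $R\le n+\ell(\pi)<2R$. Those contained in a cycle
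of $\cC$ are runs of $\gamma$, and Lemma~\ref{lem:runs} applies. Each of
the others spells a factor $z$ with $R\le|z|<2R$ and
$\chi^\emptyset(z)\ne0$. This last condition involves only the factors
of $u$, and not $n$.

To count such factors, choose an admissible $n'\in[R/2,R]$ and work in
$\Gamma_{n'}(u)$, with the set $\cC'$ of all its short cycles. Then $z$
is spelled by a path $\tau$ of this graph, of length at most $3n'$.

If $\chi^{\cC'}(z)\ne0$, then (R2) leaves $O(1)$ choices for the
skeleton of $\tau$. By (R1) there are at most $7$ runs, and by
Lemmas~\ref{lem:runs} and \ref{lem:formula} there are $O(1)$ choices for
each of them.

If $\chi^{\cC'}(z)=0$, then enlarging the language has changed $E(z)$.
So $\tau$ lies in a short cycle, and its extension on both sides along
that cycle does not spell a factor of $u$. Thus $\tau$ spells a factor,
while $\tau$ followed by two more turns does not. Given the end nodes
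of $\tau$, this leaves at most two values for its exponent.
\end{proof}

\section{Transfer to a nearby graph}
\label{sec:transfer}

Let $u,v\in\cM$ and $0<\eta\le\eta_0$, where $\eta_0$ is a sufficiently
small constant depending only on $K$. Let $n$ be admissible for $u$ and
$m$ admissible for $v$, with $m,n\ge1/\eta$ and $m\ge2n_0(v)$. Suppose
that $\Gamma_m(v)$ and $\Gamma_n(u)$ are identified with the same
directed graph $\Gamma$, and that their respective length functions
$\ell$ and $\ell'$ satisfy
\begin{equation}
\label{eq:close}
 \left|\frac{\ell(e)}{m}-\frac{\ell'(e)}{n}\right|\le\eta^2
 \qquad\text{for each edge $e$ of $\Gamma$.}
\end{equation}
Put $\lambda_0=n/m$, and let $\cC$ be the set of cycles $c$ with
$\ell(c)\le\eta m$. These cycles have $\ell'(c)\le2\eta n$, so they are
short in both graphs. From now on $\gamma$, $J_c$, $r_c$, $E$,
$\chi=\chi^\cC$ and $F$ refer to $v$ at the scale $m$.

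For each $c\in\cC$, let $\phi_c$ be a strictly increasing map from
$J_c\cup\{0\}$ to the integers, with $\phi_c(0)=0$. If the runs of a
path $\pi$ have their exponents in the domains of these maps, let
$\phi\pi$ be the path obtained by changing the exponent $j$ of each run
in $c$ to $\phi_c(j)$. Links and arcs are left as they are.

Let $w$ be the word spelled by $\phi\gamma$ in $G_n(u)$. The path
$\phi\gamma$ starts at the root and uses every edge, since $\gamma$
does. So $w$ is marked, and it has the same prefix of length $n$ and the
same factors of length $n+1$ as $u$. It is not ultimately periodic,
because the pieces of $\gamma$ can be recovered from those of
$\phi\gamma$. The proof of Lemma~\ref{lem:formula} uses no bound on the
complexity, so that lemma and \eqref{eq:pC} apply to $w$ at the scale
$n$. Denote by $E'$, $\chi'$ and $F'$ the corresponding objects.

\begin{lemma}
\label{lem:transfer}
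For each $t\ge0$, we have
\[
 F'(t)=\ell'(\Gamma)+st+\sum_\pi\chi(\pi)\,(t-\ell'(\phi\pi))^+,
\]
where $\pi$ runs through the essential paths of $v$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:formula}, the path $\phi\pi$ is defined for each
essential path $\pi$ of $v$, and each essential path of $w$ is the image
under $\phi$ of a unique path. So it suffices to show that
$E'(\phi\pi)=E(\pi)$ whenever $\phi\pi$ is defined.

Let $e,f$ be edges such that $e\pi f$ is a path. If this path lies in a
cycle of $\cC$, then $(e,f)$ belongs to both sets. Otherwise it contains
a link, and $(e,f)\in E(\pi)$ means that its links occur consecutively
somewhere in $\gamma$, subject to the following conditions. A run of
$\pi$ which is prolonged by $e$ is a proper suffix of the corresponding
run of $\gamma$. A run which is prolonged by $f$ is a proper prefix of
the corresponding run. Each other run of $\pi$ equals the corresponding
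run.

Two runs with the same first node, or with the same last node, are
ordered by length according to the lexicographic order on the pairs
(exponent, number of edges of the arc). Since the maps $\phi_c$ are
strictly increasing, the above conditions hold for $\pi$ and $\gamma$
if and only if they hold for $\phi\pi$ and $\phi\gamma$.
\end{proof}

For $\lambda>0$ and $0<\theta\le1/2$, consider the condition
\begin{equation}
\label{eq:dist}
 |\ell'(\phi\pi)-\lambda\ell(\pi)|\le\theta\lambda\,(m+\ell(\pi)).
\end{equation}

\begin{corollary}
\label{cor:compare}
\textup{(i)} Suppose that \eqref{eq:dist} holds for all essential paths
$\pi$, with $\lambda=\lambda_0$ and $\theta\ge\eta$. Suppose also that
$a\le p_v(N)/N\le b$ for all $N\ge m$, where $0\le a\le b\le K+1$. Then
\[
 a-O(\theta)\le p_w(N)/N\le b+O(\theta)\qquad\text{for all $N>n$.}
\]

\textup{(ii)} Suppose that \eqref{eq:dist} holds for all but finitely
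many essential paths, with some $\lambda>0$. Then
$\|\sigma(w)-\sigma(v)\|\ll\theta$.
\end{corollary}

\begin{proof}
We compare $F'(\lambda t)$ and $\lambda F(t)$ term by term. The
difference
\[
 (\lambda t-\ell'(\phi\pi))^+-(\lambda t-\lambda\ell(\pi))^+
\]
is at most $|\ell'(\phi\pi)-\lambda\ell(\pi)|$ in absolute value. If
$\pi$ satisfies \eqref{eq:dist}, it vanishes unless
$\ell(\pi)\le2t+m$. By Proposition~\ref{prop:sparse}, these paths
contribute $O(\theta\lambda(m+t))$ in total.

In case (ii), the remaining part of $F'(\lambda t)-\lambda F(t)$ is a
bounded function of $t$. The result follows on dividing by $\lambda t$,
in view of \eqref{eq:pC} and Lemma~\ref{lem:formula}.

In case (i), we have $\ell'(\Gamma)-\lambda_0\ell(\Gamma)=O(\eta^2n)$.
For $N>n$, put $t=(N-n-1)/\lambda_0$. Then
\[
 p_w(N)=F'(\lambda_0t)+O(\eta n)=\lambda_0F(t)+O(\theta N).
\]
As $F$ is affine between consecutive integers, we also have
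\[
 a(m+1+t)\le F(t)\le b(m+1+t)+O(\eta m).
\]
Since $\lambda_0(m+1+t)=N-1+n/m=N+O(\eta N)$, this proves (i).
\end{proof}

\section{Tame words}
\label{sec:tame}

Let $v\in\cM$. For positive integers $m$ and $B$, let $P(m,B)$ be the
set of points of $X(v)$ whose prefix of length $Bm$ has a period at most
$m/B$. All measures below are $S$-invariant probability measures.

\begin{definition}
An integer $m$ is \emph{$B$-good} for $v$ if it is admissible and if all
ergodic measures $\mu$ on $X(v)$, with at most one exception, satisfy
$\mu(P(m,B))\ge1-1/B$. The word $v$ is \emph{tame} if, for each $B$,
it has arbitrarily large $B$-good integers.
\end{definition}

A $B$-good integer is $B'$-good for all $B'\le B$. Uniquely ergodic
words of $\cM$ are clearly tame. To obtain more examples, we need the
following well-known finite form of the Morse--Hedlund theorem.

\begin{lemma}
\label{lem:MH}
If a word $z$ of length $N\ge3n$ has at most $n$ factors of length $n$,
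then $z[n,N-n)$ has a period at most $n$.
\end{lemma}

\begin{proof}
For $0\le r\le n$, let $q_r$ be the number of distinct words $z[i,i+r)$
with $0\le i\le N-n$. Since $1=q_0\le\dots\le q_n\le n$, we have
$q_r=q_{r+1}$ for some $r<n$. So, at these positions, a factor of length
$r$ determines the next letter. Two positions $i<i'\le n$ carry the same
factor of length $r$. By induction, the positions $i+t$ and $i'+t$ carry
the same factor of length $r+1$ as long as $i'+t\le N-n$.
\end{proof}

The counting in the next proof is a variant of arguments of Boshernitzan
\cite{Bo} and Cyr--Kra \cite{CK} for invariant measures, and of
Dykstra--Ormes--Pavlov \cite{DOP} for minimal subsystems.

\begin{proposition}
\label{prop:tame}
Every $v\in\cM$ with $\alpha(v)<4$ is tame.
\end{proposition}

\begin{proof}
We may assume that $v$ is not uniquely ergodic. Let
$\mu_1,\dots,\mu_d$ be distinct ergodic measures on $X(v)$, with
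$d\ge2$. Choose a real function $\Phi$ on $X(v)$, depending only on the
first $r$ letters for some $r$, such that the integrals $\mu_j(\Phi)$
differ pairwise by more than $2$. Fix $B\ge1$ and put $D=2B^2+2$. Fix
also $\epsilon>0$ with $\alpha(v)<4(1-\epsilon)$. Let $n$ be a large
integer with
\begin{equation}
\label{eq:small}
 p_v(n)<4(1-\epsilon)n,
\end{equation}
and put $k=\lfloor\epsilon n\rfloor$.

Let $T_j$ be the set of factors of length $k$ for which the average of
$\Phi$ over the $k-r+1$ windows of length $r$ is within $1$ of
$\mu_j(\Phi)$. These sets are disjoint. Let $V_j$ be the set of factors
of length $n$ all of whose factors of length $k$ lie in $T_j$. Let $Y_j$
be the set of points of $X(v)$ whose prefix of length $Dn$ has the same
property.

By the ergodic theorem, for $\mu_j$-almost every point, the Birkhoff sum
of $\Phi$ of length $N$ is $N\mu_j(\Phi)+o(n)$, uniformly for $N\le Dn$.
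Taking differences, we deduce that $\mu_j(Y_j)\to1$ as $n\to\infty$.
In particular, for large $n$, some word of $V_j$ has positive measure
and so occurs infinitely often in $v$. Hence $G_n(v)$ contains a path
from $V_j$ to $V_{j'}$ for any $j'\ne j$.

A vertex which can be reached from $V_j$ in at most $n-k$ steps begins
with a word of $T_j$. So the directed distance from $V_j$ to $V_{j'}$
exceeds $n-k$, and there is a vertex at each of the distances
$1,\dots,n-k$ from $V_j$. Thus at least $\#V_j+n-k$ vertices begin with
a word of $T_j$, and
\[
 p_v(n)\ge\sum_{j=1}^d\big(\#V_j+(1-\epsilon)n\big).
\]
By \eqref{eq:small}, this gives $d\le3$. We may therefore assume that
$\mu_1,\dots,\mu_d$ are all the ergodic measures. The same inequalities
show that $\#V_j\le n$ for all $j$, with at most one exception.

Choose an admissible $m$ in $[Bn,2Bn)$. If $\#V_j\le n$ and $x\in Y_j$,
then $x[n,(D-1)n)$ has a period at most $n\le m/B$, by
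Lemma~\ref{lem:MH}. This word has length $2B^2n\ge Bm$, so
$S^nx\in P(m,B)$. Hence $\mu_j(P(m,B))\ge\mu_j(Y_j)\ge1-1/B$ if $n$ is
large enough, and $m$ is $B$-good.
\end{proof}

\section{A gluing result}
\label{sec:gluing}

Fix one representative of each isomorphism class of directed graphs with
at most $4K+2$ vertices and $6K+2$ edges, allowing loops and multiple
edges. Let $\Sigma$ be the set of pairs $(\Gamma,\xi)$, where $\Gamma$
is one of these graphs and $\xi$ assigns a number in $[0,2K]$ to each
edge. This is a finite disjoint union of compact cubes. Two of its
points are \emph{$\delta$-close} if they have the same graph and
$\|\xi-\xi'\|<\delta$.

\begin{definition}
A \emph{state} of $v\in\cM$ is a point $(\Gamma,\xi)\in\Sigma$ with the
following property. There are integers $m_1<m_2<\cdots$ and
isomorphisms $\Gamma\simeq\Gamma_{m_B}(v)$ such that $m_B$ is $B$-good
for $v$ and the lengths of the edges, divided by $m_B$, converge to
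$\xi$.
\end{definition}

By compactness, each tame word has a state. In the next result, the
error in (ii) depends on the distance between two states, whereas the
error in (iii) is as small as we please.

\begin{proposition}
\label{prop:glue}
Let $0<\eta\le\eta_0$ and $\epsilon>0$. Suppose that $u,v\in\cM$ have
states which are $\eta^2$-close. Then, for arbitrarily large $n$, there
is a marked word $w$ with the following properties:
\begin{itemize}
\item[(i)] $w$ has the same prefix of length $n$ and the same factors of
 length $n+1$ as $u$;
\item[(ii)] $\alpha(v)-O(\eta)\le p_w(N)/N\le\beta(v)+O(\eta)$ for all
 $N>n$;
\item[(iii)] $\|\sigma(w)-\sigma(v)\|\le\epsilon$;
\item[(iv)] if $u$ and $v$ are both recurrent, both uniformly recurrent,
 or both uniquely ergodic, then so is $w$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $A\ge2$ be an integer, large in terms of $K$ and $\epsilon$, and let
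$B\ge\max\{A^2+1,1/\eta\}$. Take $m$ and $n$ far enough in the sequences
defining the states of $v$ and $u$. Then $m$ is $B$-good for $v$, the
hypotheses of Section~\ref{sec:transfer} hold, and
$\alpha(v)-\eta\le p_v(N)/N\le\beta(v)+\eta$ for all $N\ge m$. We keep
the notation of that section. Property (i) holds for any choice of the
maps $\phi_c$.

\smallskip
\noindent
\emph{Step 1: the new exponents.}
Let $\lambda\in[\lambda_0/2,2\lambda_0]$ be a parameter, to be fixed in
Step 2. Define
\[
 \psi(x)=\lambda_0\min\{x,Am\}+\lambda\,(x-Am)^+,
 \qquad
 \phi_c(j)=\left\lfloor\frac{\psi(j\ell(c))}{\ell'(c)}\right\rfloor
           +r_c(j).
\]
The second term makes $\phi_c$ strictly increasing on $J_c\cup\{0\}$,
and $\phi_c(0)=0$. Since $\ell(c)\le\eta m$ and $\ell'(c)\le2\eta n$,
Lemma~\ref{lem:runs} shows that each run $\rho$ of $\gamma$ satisfies
\begin{equation}
\label{eq:run}
 \ell'(\phi\rho)=\psi(\ell(\rho))
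   +O\big(\eta n\log(2+\ell(\rho)/m)\big).
\end{equation}

Call a run \emph{long} if $\ell(\rho)>Am$, and call all other pieces of
$\gamma$ \emph{ordinary}. For a piece $\rho$, put
\[
 \big(\Delta(\rho),\,\ell_A(\rho)\big)=
 \begin{cases}
  \big(\ell'(\phi\rho)-\lambda_0\ell(\rho),\ \ell(\rho)\big)
     &\text{if $\rho$ is ordinary,}\\
  (0,\ Am)&\text{if $\rho$ is long.}
 \end{cases}
\]
These numbers do not depend on $\lambda$. A \emph{block} is a finite
sequence of consecutive pieces of $\gamma$. We extend $\Delta$ and
$\ell_A$ additively to blocks, and claim that each block $\pi$ satisfies
\begin{gather}
\label{eq:Delta}
 |\Delta(\pi)|\ll\eta\lambda_0\,(m+\ell_A(\pi)),\\
\label{eq:length}
 \ell'(\phi\pi)=\lambda\ell(\pi)+\Delta(\pi)
   -(\lambda-\lambda_0)\ell_A(\pi)
   +O\big(\eta\lambda_0A^{-1/2}\ell(\pi)\big).
\end{gather}

Indeed, we have $\ell(\pi^\circ)\le\ell_A(\pi)$. By (R2), the block has
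$O(1+\ell_A(\pi)/(\eta m))$ links, and by \eqref{eq:close} each has
$|\Delta|\le\eta^2n$. By (R1), it has $O(1+\ell_A(\pi)/m)$ runs, and by
\eqref{eq:run} each ordinary run has
$|\Delta(\rho)|\ll\eta n(1+\ell(\rho)/m)$. This gives \eqref{eq:Delta}.
Formula \eqref{eq:length} holds with no error term for an ordinary
piece. For a long run, it follows from \eqref{eq:run} because
$\log(2+x)\ll A^{-1/2}x$ when $x\ge A$. Summing over the pieces proves
the claim.

\smallskip
\noindent
\emph{Step 2: the choice of $\lambda$.}
Say that $\gamma$ is at time $i$ when it is at the vertex $v[i,i+m)$ of
$G_m(v)$. Let $f(S^iv)$ and $g(S^iv)$ be the sums of $\Delta$ and of
$\ell_A$ over the pieces which begin at time $i+1$. There are at most
two such pieces. A prefix of $S^iv$ of fixed length shows whether a
piece begins at that time, whether it is long and, if not, which piece
it is. So $f$ and $g$ extend to locally constant functions on $X(v)$.

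The pieces which begin in a given interval of time form a block. Hence,
by \eqref{eq:Delta} and continuity, the Birkhoff sums $f_N$ and $g_N$ of
length $N$ satisfy $|f_N|\ll\eta\lambda_0(m+g_N)$ on $X(v)$. Integrating,
dividing by $N$ and letting $N\to\infty$, we get
\begin{equation}
\label{eq:fg}
 |\mu(f)|\ll\eta\lambda_0\,\mu(g)
\end{equation}
for every measure $\mu$ on $X(v)$.

Let $\mu_1$ be the exceptional ergodic measure in the definition of a
$B$-good integer, or any ergodic measure if there is no exception. Put
\[
 \lambda=\lambda_0+\mu_1(f)/\mu_1(g)
\]
if $\mu_1(g)>0$, and $\lambda=\lambda_0$ otherwise. By \eqref{eq:fg},
we have $|\lambda-\lambda_0|\ll\eta\lambda_0$, so $\lambda$ lies in the
required interval. The function $h=f-(\lambda-\lambda_0)g$ satisfies
\begin{equation}
\label{eq:h}
 \mu_1(h)=0,\qquad |\mu(h)|\ll\eta\lambda_0\,\mu(g)
 \quad\text{for every $\mu$.}
\end{equation}

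We now show that $\mu(g)$ is small for each ergodic $\mu\ne\mu_1$.
Write $P=P(m,B)$. If $S^iv\in P$, then from time $i$ to time $i+(B-1)m$
the path repeats a closed walk of length at most $m/B\le\eta m$. This
walk contains a cycle of $\cC$, and stays on it by
Lemma~\ref{lem:short}. So the step taken at time $i$ belongs to a run of
length at least $(B-1)m$. Such a run has
$\ell_A\le A\ell/(B-1)$. Every other piece has $\ell_A\le\ell$, and all
its steps are taken at times $i$ with $S^iv\notin P$. It follows that
$g_N$ is at most the Birkhoff sum of the indicator function of
$X(v)\setminus P$, plus $AN/(B-1)$, plus a quantity independent of $N$
and of the point. Therefore
\[
 \mu(g)\le\frac1B+\frac{A}{B-1}\le\frac2A .
\]
With \eqref{eq:h}, this gives $|\mu(h)|\ll\lambda/A$ for all ergodic
measures, and hence for all measures on $X(v)$. Every weak limit of
empirical measures on longer and longer orbit segments is invariant. So
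the Birkhoff sums of $h$ satisfy
\begin{equation}
\label{eq:uniform}
 \limsup_{N\to\infty}\frac1N\max_{X(v)}|h_N|\ll\frac{\lambda}{A}.
\end{equation}

\smallskip
\noindent
\emph{Step 3: proof of \textup{(ii)} and \textup{(iii)}.}
By Lemma~\ref{lem:formula}, an essential path is a concatenation of at
most three blocks: an initial run, a final run, and the part in between.
By \eqref{eq:Delta}, \eqref{eq:length} and the bound on
$|\lambda-\lambda_0|$, it satisfies
\[
 |\ell'(\phi\pi)-\lambda_0\ell(\pi)|\ll\eta\lambda_0\,(m+\ell(\pi)).
\]
So (ii) follows from Corollary~\ref{cor:compare}\,(i).

For a block $\pi$, the number
$\Delta(\pi)-(\lambda-\lambda_0)\ell_A(\pi)$ is a Birkhoff sum of $h$ of
length $\ell(\pi)$, up to an error bounded independently of $\pi$. By
\eqref{eq:length} and \eqref{eq:uniform}, there is thus a number $M$,
independent of $\pi$, such that
\[
 |\ell'(\phi\pi)-\lambda\ell(\pi)|
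   \le M+O\big(A^{-1/2}\lambda\,\ell(\pi)\big)
\]
for all essential paths. So \eqref{eq:dist} holds with
$\theta=O(A^{-1/2})$ for all but finitely many of them. By
Corollary~\ref{cor:compare}\,(ii), we obtain
$\|\sigma(w)-\sigma(v)\|\ll A^{-1/2}$. This gives (iii) when $A$ is
large enough.

\smallskip
\noindent
\emph{Step 4: proof of \textup{(iv)}.}
Suppose that $u$ and $v$ are recurrent. Then the edge $e_0$ of $\Gamma$
leaving the root has $\ell(e_0)=\ell'(e_0)=1$. Let $e_0\tau$ be an
initial segment of $\gamma$ which ends with a link. The path $\tau$
occurs infinitely often in $\gamma$. At each occurrence its pieces are
pieces of $\gamma$, except that an initial run may be a suffix of a
longer run. As in Lemma~\ref{lem:transfer}, the path $\phi\tau$ occurs
at the corresponding places of $\phi\gamma$. So $w$ is recurrent. If
moreover $v$ is uniformly recurrent, then the exponents of $\gamma$ are
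bounded. The gaps between these occurrences then remain bounded, and $w$
is uniformly recurrent.

Suppose finally that $v$ is uniquely ergodic. If the exponents of
$\gamma$ are bounded, its pieces form a sequence over a finite alphabet.
The occurrences of a given block are detected by a locally constant
function on $X(v)$, so this sequence has uniform frequencies. After its
first $n$ letters, $w$ is the image of this sequence under a morphism
which never erases two consecutive pieces. Hence $w$ has uniform
frequencies.

If the exponents in some $c\in\cC$ are unbounded, then the unique measure
on $X(v)$ is carried by the periodic orbit spelled by $c$. The exponents
in the other cycles are therefore bounded, and a block of length at most
$N$ has $o(N)$ pieces, uniformly. Consider a segment of length $N$ of
the path of $w$ in $G_n(u)$. Its complete pieces come from a block whose
length is at most a constant times $N$, by the definition of the maps
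$\phi_c$. So the segment meets $o(N)$ pieces, and spends time $o(N)$
outside $c$, uniformly. Thus the only measure on $X(w)$ is the periodic
one given by $c$.
\end{proof}

\section{Limit points of the spectra}
\label{sec:closed}

\begin{proof}[Proof of Theorems \ref{thm:four} and \ref{thm:ue}]
Let $\cW'$ be $\cW$ or $\cW^\ue$, and let $y=(a,b)$ belong to the closure
of $H(\cW')$, with $a<4$ in the first case. The point $(0,0)$ is attained
by a constant word, so we may assume that $a\ge1$. Take $K=b+1$. For
$\epsilon>0$, let $\cV_\epsilon$ consist of the words obtained by putting
a new letter in front of a word $u\in\cW'$ with
$\|\sigma(u)-y\|<\epsilon$. We consider only values of $\epsilon$ small
enough for $\cV_\epsilon$ to consist of tame words of $\cM$. This is
possible by Proposition~\ref{prop:tame} in the first case, and by unique
ergodicity in the second.

Let $\Sigma_\epsilon$ be the closure of the set of all states of the
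words of $\cV_\epsilon$. These are non-empty compact sets which decrease
as $\epsilon\to0$. Any neighborhood of their intersection therefore
contains $\Sigma_\epsilon$ for all small $\epsilon$. Put
$\eta_k=\eta_0/k$ for $k\ge1$. We can then choose a decreasing sequence
$(\epsilon_k)_{k\ge1}$, with $0<\epsilon_k\le\eta_k$, which has the
following property:
\begin{itemize}
\item[($*$)] for each $\epsilon>0$, every state of a word of
 $\cV_{\epsilon_k}$ is $\eta_k^2$-close to a state of some word of
 $\cV_\epsilon$.
\end{itemize}

We construct words $w_k\in\cV_{\epsilon_k}$ and integers
$N_0<N_1<\cdots$ recursively, starting from $N_0=2$ and any
$w_1\in\cV_{\epsilon_1}$. Suppose that $w_k$ and $N_{k-1}$ are known.
The word $w_k$ is tame, so it has a state. By ($*$), this state is
$\eta_k^2$-close to a state of some $v\in\cV_{\epsilon_{k+1}/2}$. Apply
Proposition~\ref{prop:glue} to $w_k$ and $v$, with
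$\epsilon=\epsilon_{k+1}/2$. We obtain an arbitrarily large integer
$N_k$ and a word $w_{k+1}\in\cV_{\epsilon_{k+1}}$. This word has the same
prefix of length $N_k$ and the same factors of length at most $N_k$ as
$w_k$, and it satisfies
\begin{equation}
\label{eq:band}
 a-O(\eta_k)\le p_{w_{k+1}}(N)/N\le b+O(\eta_k)\qquad(N>N_k).
\end{equation}
We take $N_k>\max\{N_{k-1},k^2\}$ so large that the following conditions
hold.
\begin{itemize}
\item[1)] The prefix of length $N_k$ of $w_k$ contains all factors of
 $w_k$ of length $N_{k-1}$.
\item[2)] On the interval $(N_{k-1},N_k]$, the ratio $p_{w_k}(N)/N$ takes
 a value less than $a+\epsilon_k$ and a value greater than
 $b-\epsilon_k$.
\item[3)] If $w_k$ is recurrent, its prefix of length $N_k$ contains
 $w_k[1,N_{k-1})$ twice. If $w_k$ is uniformly recurrent, each of its
 factors of length $N_k$ contains $w_k[1,N_{k-1})$.
\item[4)] If $w_k$ is uniquely ergodic, the frequencies of any word of
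 length at most $k$ in any two factors of $w_k$ of length $N_k$ differ by
 at most $1/k$.
\end{itemize}

The words $w_k$ converge to a marked word $w$ over the alphabet of $w_1$.
Each factor of $w$ is a factor of $w_j$ for all large $j$. Together with
1), this shows that $w$ and $w_k$ have the same factors of length at most
$N_k$. In particular, $p_w(N)=p_{w_{k+1}}(N)$ for $N_k<N\le N_{k+1}$. By
\eqref{eq:band} and 2), we conclude that $\sigma(w)=(a,b)$.

If the words $w_k$ are recurrent or uniformly recurrent, then so is $w$,
by 3). If they are uniquely ergodic, we cut the long factors of $w$ into
factors of length $N_k$ and use 4) to see that $w$ has uniform
frequencies. Deleting the first letter of $w$ therefore gives a word of
$\cW'$, and so $y\in H(\cW')$.
\end{proof}

The bound $\alpha<4$ enters only through Proposition~\ref{prop:tame}.
Some hypothesis is needed there. For example, a word whose orbit closure
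contains two disjoint copies of the Fibonacci subshift is not tame, since
the powers in that subshift have bounded exponents. For such a word, the
construction of Section~\ref{sec:gluing} may stretch the two copies by
different factors, and we do not know how to correct this.

\end{document}
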